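\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}[Theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\def\E{\mathbb{E}}\def\P{\mathbb{P}}\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}\def\N{\mathbb{N}}\def\I{\mathbb{I}}
\def\Ac{\mathcal{A}}\def\Ec{\mathcal{E}}\def\Fc{\mathcal{F}}
\def\Pc{\mathcal{P}}\def\Rc{\mathcal{R}}\def\Sc{\mathcal{S}}
\def\Zc{\mathcal{Z}}\def\Rb{\overline{\mathcal{R}}}
\def\Om{\Omega}\def\om{\omega}\def\1{\mathbf{1}}
\def\NA{\mathrm{NA}}\def\NS{\mathrm{NS}}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\spn}{span}

\title{Quasi-sure super-replication with arbitrary solvency cones}
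\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study super-replication in discrete time with proportional transaction costs and a non-dominated set of priors. Assuming neither absence of arbitrage nor efficient friction, we show that a Borel claim has non-positive value under all consistent price systems if and only if it lies in the quasi-sure closure of the attainable claims. This gives a necessary and sufficient condition for the super-hedging theorem. In particular, the theorem holds under robust no-arbitrage, for which we also prove the fundamental theorem of asset pricing. The proofs rest on a lexicographic separation argument that can be iterated over the periods.
\end{abstract}

\section{Introduction}

When a single probability measure is given, super-hedging under proportional transaction costs is governed by the bipolar theorem. Consistent price systems describe the closure in probability of the cone of attainable claims, and no-arbitrage conditions serve to make this cone closed. Closedness holds under the robust no-arbitrage condition of Schachermayer \cite{Sch}, see also \cite{KRS}, and under the weaker prospective strict no-arbitrage condition of K\"uhn and Molitor \cite{KM}. Jacka, Berkaoui and Warren \cite{JBW} identified the closure, when it is arbitrage-free, with the attainable cone of an adjusted market.

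In the non-dominated framework of Bouchard and Nutz \cite{BN15}, the separation argument behind these results is not available. Fundamental theorems with transaction costs were obtained in \cite{BZ,BN16}. The first quasi-sure super-hedging duality is due to Bouchard, Deng and Tan \cite{BDT}, who assumed efficient friction, bounded costs and no-arbitrage of the second kind. Bayraktar and Burzoni \cite{BB} removed the bound on the costs, weakened the last condition to strict no-arbitrage, and allowed for portfolio constraints. To our knowledge, theirs is the most general result so far. It still requires efficient friction, so that no two assets may ever be exchanged freely. For the different, pointwise, setting we refer to \cite{Bur,BS}.

In this paper, we prove the bipolar theorem itself in the quasi-sure setting, under no condition on the solvency cones other than measurability (Theorems \ref{thm:main} and \ref{thm:bipolar}). Consequently, the super-hedging theorem holds for all Borel claims exactly when the attainable cone contains the Borel elements of its closure. We show that this is the case under robust no-arbitrage and, for polyhedral cones, under prospective strict no-arbitrage. We also show that robust no-arbitrage is equivalent to the existence of one arbitrage-free frictionless price process, common to all priors, in the relative interior of the dual cones. Two examples show that the bipolar theorem is sharp: the closure cannot be omitted, and in general it cannot be reached by a single passage to the limit.

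The difficulty is that a sum of closed cones need not be closed, so that a position which is acceptable to all price systems need not split into a trade and an acceptable new position. Such a splitting always exists if positions are replaced by finite lists of positions, ordered lexicographically. This is a dynamic form of the facial reduction of Borwein and Wolkowicz \cite{BW}, and it leads to a complementarity theorem in the spirit of Tucker \cite{Tuc}. Iterated separation was used for frictionless pointwise markets in \cite{BFM}. Our backward recursion is that of \cite{Rok,BZ,BB}, except that we take no closures. We encode prices by laws on an enlarged space, as in the randomization of \cite{BDT}, and we borrow from \cite{BC} the idea of a prior whose support has maximal affine hull.

Section \ref{sec:lex} introduces the market, proves the complementarity theorem and derives the fundamental theorems. Section \ref{sec:dual} is devoted to super-replication.

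\vspace{2mm}
\noindent{\bf Notations.} ``Measurable'' means universally measurable. All cones are convex and contain $0$. For a cone $C\subset\R^d$, we write $\ri C$ for its relative interior and $C^*:=\{x: x\cdot y\ge0\ \forall y\in C\}$. We often use that $C+\ri C\subset\ri C$, and that an element of $C^*$ which vanishes at a point of $\ri C$ vanishes on $C$. The canonical basis is $\1_1,\dots,\1_d$, and $\I_N$ is the indicator of $N$. Expectations follow the convention $\infty-\infty=-\infty$. A set is $\Pc$-polar if it is null for all $\P\in\Pc$, and ``q.s.'' means outside such a set. We write $\Q\lll\Pc$ if $\Q\ll\P$ for some $\P\in\Pc$.

\section{A lexicographic approach for markets with transaction costs}\label{sec:lex}

\subsection{The financial market}

Let $T\ge1$, let $\Om_1$ be a Polish space, and set $\Om_t:=\Om_1^t$ and $\Om:=\Om_T$, with $\Om_0$ a singleton. Let $\Fc_t$ be the universal completion of the Borel $\sigma$-field of $\Om_t$. For $t<T$ and $\om\in\Om_t$, let $\Pc_t(\om)$ be a non-empty convex set of probability measures on $\Om_1$, such that $\Pc_t$ has an analytic graph. The set $\Pc$ consists of all products $\P_0\otimes\cdots\otimes\P_{T-1}$ of measurable selectors $\P_t$ of $\Pc_t$. Random vectors that agree $\Pc$-q.s.\ are identified.

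A market is a family of closed cones $K_t(\om)\subset\R^d$, for $\om\in\Om_t$ and $t\le T$. Our only standing assumption is the following one, which holds whenever the $K_t$ are Borel random sets.

\begin{Assumption}\label{ass}
For each $t\le T$, the graph of $K_t^*$ is analytic.
\end{Assumption}

The market is \emph{proper} if $\R^d_+\subset K_t$ and $K_t\cap(-\R^d_+)=\{0\}$ for all $t$ and $\om$. In this case $\ri K_t^*\subset(0,\infty)^d$. Markets that are not proper will be used to encode claims, options and constraints.

Let $\Ac=\Ac(K)$ be the set of adapted processes $\eta$ with $\eta_t\in-K_t$ q.s.\ for all $t\le T$. The cone of attainable claims is
\[
\Rc=\Rc(K):=\Big\{\sum_{t=0}^T\eta_t:\ \eta\in\Ac\Big\}.
\]
Its closure $\Rb$ is the smallest set of random vectors that contains $\Rc$ and is stable under q.s.\ convergence of sequences. A strategy $\eta\in\Ac$ is \emph{null} if $\sum_t\eta_t=0$ q.s. We denote by $\Zc$ the set of \emph{consistent price systems}, that is, of pairs $(\Q,Z)$ such that $\Q\lll\Pc$ and $Z$ is a $\Q$-martingale with $Z_t\in K_t^*$ $\Q$-a.s.\ for all $t$. The process $Z$ is allowed to vanish.

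\begin{Definition}
An adapted process $S$ is \emph{viable} if, for every $\P\in\Pc$ and every real random variable $\varphi$, there is $\Q$ such that $\P\ll\Q\lll\Pc$, $\E^\Q|\varphi|<\infty$ and $S$ is a $\Q$-martingale.
\end{Definition}

We use three classical facts about a single measure. For adapted $H$, write $(H\circ Z)_T:=\sum_{t<T}H_t\cdot(Z_{t+1}-Z_t)$.
\begin{itemize}
\item[(F1)] A process with no arbitrage in any single period has an equivalent martingale measure, which can be chosen to integrate a given random variable \cite{DMW}.
\item[(F2)] If $Z$ is a martingale, the set of random variables dominated by some $(H\circ Z)_T$ is closed under a.s.\ convergence \cite[Theorem 6.9.2]{DS}.
\item[(F3)] If $Z$ is a martingale and $(H\circ Z)_T^-$ is integrable, then $(H\circ Z)_T$ has mean zero \cite{JS}.
\end{itemize}
They give the weak duality, which does not rely on Assumption \ref{ass}.

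\begin{Lemma}\label{lem:weak}
Let $(\Q,Z)\in\Zc$. Then $\E^\Q[\xi\cdot Z_T]\le0$ for all $\xi\in\Rb$. Moreover, $\eta_t\cdot Z_t=0$ $\Q$-a.s.\ for every null strategy $\eta$ and every $t$.
\end{Lemma}

\begin{proof}
For $\eta\in\Ac$ and $H_t:=\sum_{s\le t}\eta_s$, we have
\[
H_T\cdot Z_T=\sum_{t=0}^T\eta_t\cdot Z_t+(H\circ Z)_T,\qquad \eta_t\cdot Z_t\le0\quad\Q\mbox{-a.s.}
\]
The second claim follows from (F3). The set of $\xi$ such that $\xi\cdot Z_T$ is $\Q$-a.s.\ dominated by some $(H\circ Z)_T$ contains $\Rc$, hence contains $\Rb$ by (F2). The first claim now follows from (F3).
\end{proof}

\subsection{The lexicographic approach}

A \emph{list} is a finite sequence $X=(x^1,\dots,x^m)$ of vectors of $\R^d$. We set $Xy:=(x^1\cdot y,\dots,x^m\cdot y)$ and $X^\perp:=\{y:Xy=0\}$. A vector of $\R^m$ is lexicographically non-negative if it is zero or its first non-zero entry is positive. We write ``$X\succeq0$ on $C$'' if $Xy$ has this property for every $y\in C$. Equivalently,
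\[
x^j\in\big(C\cap(x^1,\dots,x^{j-1})^\perp\big)^*\quad\mbox{for all }j\le m.
\]

\begin{Definition}
A \emph{lexicographic strategy} of depth $m$ is an adapted process of lists $\eta_t=(\eta_t^1,\dots,\eta_t^m)$ such that $-\eta_t\succeq0$ on $K_t^*$ q.s.\ for all $t$. It \emph{hedges} $\xi$ if $\sum_t\eta_t=(0,\dots,0,\xi)$ q.s., and it is \emph{null} if it hedges $0$.
\end{Definition}

With such a strategy we associate the cones $K_t^{(0)}:=K_t$ and
\begin{equation}\label{eq:Kj}
K_t^{(j)}:=\big(K_t^*\cap(\eta_t^1,\dots,\eta_t^j)^\perp\big)^*=\cl\big(K_t^{(j-1)}+\R\eta_t^j\big).
\end{equation}
The definition then says that $\eta^j\in\Ac(K^{(j-1)})$ for each $j$. In words, each round trip that costs nothing makes its own trades reversible for the strategies that follow it in the list.

All our results derive from the next theorem.

\begin{Theorem}\label{thm:compl}
There exist a null lexicographic strategy $\bar\eta$ of depth $(d+1)^T-1$ and a viable process $S$ such that
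\[
S_t\in\ri\big(K_t^*\cap\bar\eta_t^\perp\big)\quad\Pc\mbox{-q.s.\ for all }t\le T.
\]
\end{Theorem}

We fix such a pair, and call $\bar K_t:=(K_t^*\cap\bar\eta_t^\perp)^*$ the \emph{reduced market}.

\paragraph{Measurable selection.}
Call a random set \emph{tame} if it has the form $\om\mapsto\{y:(f(\om),y)\in A\}$, where $f$ is a measurable map into a Polish space and $A$ is analytic. A tame set remains tame if one imposes a further Borel or analytic condition on $y$ and on finitely many measurable functions of $\om$. We use the following standard facts.
\begin{itemize}
\item[(M1)] The set where a tame random set is non-empty is measurable, and there is a measurable selector on it. This is the Jankov--von Neumann theorem composed with $f$, see \cite[Propositions 7.44 and 7.49]{BeS}. In particular, the closure of a tame subset of $\R^d$ is a measurable closed random set.
\item[(M2)] Measurable closed random sets in $\R^d$ have Castaing representations. They are stable under finite intersections, measurable translations and passage to the dual cone, and projections on convex ones are measurable \cite[Chapter 14]{RW}. If a random cone $C$ has a measurable closure, then $\ri C$ has a measurable selector of norm at most $1$. Indeed, one can take $\sum_{k\ge1}2^{-k}y_k$, where $(y_k)$ is a Castaing representation of the intersection of $\cl C$ with the closed unit ball.
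\item[(M3)] If $A$ is analytic with sections $A_\om$, then $\{(\om,\nu):\nu(A_\om)=1\}$ is analytic. Integrals of measurable functions against measurable kernels are measurable \cite[Propositions 7.46 and 7.48]{BeS}.
\end{itemize}

We start with the splitting of a position. Given a list $X$ of length $m\ge0$, let $X^\sharp$ be obtained by inserting $d$ zero vectors before each entry and $d$ more at the end. Its length is $(m+1)(d+1)-1$. The map $X\mapsto X^\sharp$ is linear, and it affects neither $X^\perp$ nor the relation $\succeq$.

\begin{Lemma}\label{lem:split}
Let $F,G$ be tame random cones in $\R^d$ and $X$ a measurable list. The set $E:=\{X\succeq0\mbox{ on }F\cap G\}$ is measurable. There are measurable lists $A,B$ with $A+B=X^\sharp$ such that, on $E$,
\[
A\succeq0\mbox{ on }F,\qquad B\succeq0\mbox{ on }G,\qquad
\ri(F\cap G\cap X^\perp)=\ri(F\cap A^\perp)\cap\ri(G\cap B^\perp).
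\]
\end{Lemma}

\begin{proof}
The complement of $E$ is measurable by (M1), and we set $A:=X^\sharp$, $B:=0$ there. We now work on $E$. Write $X^\sharp=(x^1,x^2,\dots)$, $F_0:=F$ and $G_0:=G$. We choose successively
\[
a^j\in F_{j-1}^*\quad\mbox{such that}\quad b^j:=x^j-a^j\in G_{j-1}^*,
\]
and define the tame cones $F_j:=F_{j-1}\cap(a^j)^\perp$ and $G_j:=G_{j-1}\cap(b^j)^\perp$. Since $a^j$ and $b^j$ are both non-negative on $F_{j-1}\cap G_{j-1}$, any such choice gives
\begin{equation}\label{eq:FG}
F_j\cap G_j=F\cap G\cap(x^1,\dots,x^j)^\perp .
\end{equation}

If $x^j$ is an inserted zero, we use (M2) to select $a^j\in\ri(F_{j-1}^*\cap-G_{j-1}^*)$. When $\ri F_{j-1}$ meets $\ri G_{j-1}$, the vector $a^j$ vanishes at a common point, hence on both cones, which are left unchanged. Otherwise the two cones can be properly separated \cite[Theorems 11.3 and 11.7]{Roc}: some element of $F_{j-1}^*\cap-G_{j-1}^*$ does not vanish on $F_{j-1}\cup G_{j-1}$. The relative interior point $a^j$ then has the same property, so that
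\[
\dim\spn(F_j\cup G_j)<\dim\spn(F_{j-1}\cup G_{j-1}).
\]
Hence the two relative interiors meet at the end of each block of $d$ inserted zeros.

If $x^j$ is an entry of $X$, it follows such a block. By \eqref{eq:FG} and \cite[Theorem 6.5 and Corollary 16.4.2]{Roc},
\[
x^j\in(F_{j-1}\cap G_{j-1})^*=F_{j-1}^*+G_{j-1}^*,
\]
and we select $a^j$ in the non-empty closed set $F_{j-1}^*\cap(x^j-G_{j-1}^*)$.

Set $A:=(a^j)_j$ and $B:=(b^j)_j$. Since $X^\sharp$ ends with a block of zeros, the last identity of the lemma follows from \eqref{eq:FG} and \cite[Theorem 6.5]{Roc}.
\end{proof}

We next consider one period. Fix $t<T$ and a random cone $D$ on $\Om_{t+1}$. For $\om\in\Om_t$, let $M_D(\om)$ be the set of laws $\nu(d\om',dy)$ on $\Om_1\times\R^d$ whose first marginal $\nu_1$ belongs to $\Pc_t(\om)$ and which satisfy $\int|y|\,d\nu<\infty$ and $y\in D(\om,\om')$ $\nu$-a.s. Set
\[
\Ec_t[D](\om):=\Big\{\int y\,d\nu:\ \nu\in M_D(\om)\Big\}.
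\]
This is a cone because $\Pc_t(\om)$ is convex. If $D$ has an analytic graph, so do $M_D$ and $\Ec_t[D]$, by (M3). If in addition $X$ is an $\Fc_t$-measurable list, then $M_{D\cap X^\perp}$ and $\Ec_t[D\cap X^\perp]$ are tame, as one sees by treating $X$ as a parameter.

\begin{Lemma}\label{lem:transfer}
Let $D$ have an analytic graph, fix $\om\in\Om_t$, and let $X\succeq0$ on $\Ec_t[D](\om)$. Then $X\succeq0$ on $D(\om,\cdot)$ $\Pc_t(\om)$-q.s., and $\Ec_t[D](\om)\cap X^\perp=\Ec_t[D\cap X^\perp](\om)$.
\end{Lemma}

\begin{proof}
If the first claim fails, there are $j$ and $P\in\Pc_t(\om)$ such that
\[
\{y\in D(\om,\om'):\ |y|\le1,\ x^i\cdot y=0\mbox{ for }i<j,\ x^j\cdot y<0\}
\]
is non-empty for $\om'$ in a set of positive $P$-measure. Let $V$ be a selector on that set, extended by $0$. Then $\E^P[V]\in\Ec_t[D](\om)$, and the first non-zero entry of $X\E^P[V]$ is negative, a contradiction.

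Now let $\nu\in M_D(\om)$ have its mean in $X^\perp$. Under $\nu$, the vector $Xy$ is a.s.\ lexicographically non-negative and has mean zero. Its entries therefore vanish a.s., one after the other. This proves one inclusion in the second claim, and the other is clear.
\end{proof}

\begin{Lemma}\label{lem:step}
Let $D$ have an analytic graph, let $X$ be an $\Fc_t$-measurable list, and set $D':=D\cap X^\perp$ and $G:=\Ec_t[D']$. Let $z$ be $\Fc_t$-measurable with $z\in\ri G$ on a set $E\in\Fc_t$. Then there are measurable selectors $P^*$ of $\Pc_t$ and $Z$ of $\ri D'$ such that, for all $\om\in E$:
\begin{itemize}
\item[\rm(a)] $Z(\om,\cdot)$ is $P^*(\om)$-integrable with mean $z(\om)$;
\item[\rm(b)] for $h\in\R^d$, if $h\cdot(Z(\om,\cdot)-z(\om))=0$ holds $P^*(\om)$-a.s., then it holds $\Pc_t(\om)$-q.s.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $Y$ be a measurable selector of $\ri D'$ with $|Y|\le1$. Outside $E$, take $Z:=Y$ and any selector $P^*$. We work on $E$ and omit $\om$.

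There is a Borel function $\beta(\nu,P,\om')$ which, whenever $\nu_1\ll P$ and $\int|y|\,d\nu<\infty$, is a $P$-density of the vector measure $N\mapsto\int\I_N(\om')y\,d\nu$. It is obtained as the limit of the elementary densities along a refining sequence of finite partitions that generates the Borel $\sigma$-field. Scalar densities are chosen jointly Borel in the same way. If $\nu\in M_{D'}$, then $\beta(\nu,P,\cdot)$ is $d\nu_1/dP$ times the conditional mean of $y$. It lies in $D'$ $P$-a.s., because a convex subset of $\R^d$ contains the mean of every integrable law that it carries. We replace it by $0$ where it is not in $D'$, and denote the result by $\beta[\nu,P]$.

(i) \emph{Correcting a mean.} Let $\Pi$ be the orthogonal projection on $\spn G$. Let $r$ be the largest number in $\{1,1/2,1/3,\dots\}$ such that the $2d$ points $z\pm dr\,\Pi\1_i$ belong to $G$. By (M1), select $\nu^{\pm i}\in M_{D'}$ with these means. Let $P^\circ\in\Pc_t$ be the average of their first marginals, and set $U^{\pm i}:=\beta[\nu^{\pm i},P^\circ]$. For $w\in\spn G$ with $|w|\le r$,
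\[
U(w):=\frac1{2d}\sum_{i=1}^d\Big[\Big(1+\frac{w^i}{r}\Big)U^{+i}+\Big(1-\frac{w^i}{r}\Big)U^{-i}\Big]
\]
is a selector of $D'$ with $P^\circ$-mean $z+w$, and $|U(w)|\le\bar U:=\sum_i(|U^{+i}|+|U^{-i}|)$.

Consider the convex set $\Pc':=\{(P+P^\circ)/2:P\in\Pc_t\}\subset\Pc_t$. Let $R\in\Pc'$, let $V$ be an $R$-integrable selector of $D'$, and put $w:=z-\E^R[V]\in\spn G$. If $\gamma\in(0,1)$ and $|w|\le\gamma r$, define
\[
V^{R,\gamma}:=(1-\gamma)V+\gamma\,U\Big(\frac{1-\gamma}{\gamma}\,w\Big)\frac{dP^\circ}{dR},
\]
with a version of the density in $[0,2]$. This is a selector of $D'$, and
\begin{equation}\label{eq:corr}
\E^R[V^{R,\gamma}]=z,\qquad |V^{R,\gamma}-V|\le\gamma(|V|+2\bar U).
\end{equation}

(ii) \emph{Maximizing a rank.} Let $\rho(R,V)$ be the rank of the matrix
\[
\E^R\Big[\frac{(V-z)(V-z)^\top}{1+|V-z|^2}\Big],
\]
that is, the codimension of $\{h:h\cdot(V-z)=0\ R\mbox{-a.s.}\}$. It depends on $R$ only through its null sets. By dominated convergence,
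\begin{equation}\label{eq:lsc}
V_k\to V\mbox{ pointwise}\quad\Longrightarrow\quad\rho(R,V_k)\ge\rho(R,V)\mbox{ for large }k.
\end{equation}
Let $\rho^*$ be the maximum of $\rho(R,V)$ over all $R\in\Pc'$ and all selectors $V$ of $D'$ with $\E^R[V]=z$. One such pair is $(P^\circ,U(0))$. Up to null sets, these pairs are exactly the $(\nu_1,\beta(\nu,\nu_1,\cdot))$, where $\nu\in M_{D'}$ has mean $z$ and $\nu_1\in\Pc'$. The rank is a Borel function of $(\nu,z)$, so the set of such $\nu$ with a given rank is tame. By (M1), $\rho^*$ is measurable in $\om$ and we can select a maximizer $(P^*,V)$ measurably.

For $k>1/r$, set $Z_k:=(V+k^{-2}Y)^{P^*,1/k}$. Each $Z_k$ takes values in $\ri D'$ and has $P^*$-mean $z$, and $Z_k\to V$ by \eqref{eq:corr}. By \eqref{eq:lsc}, there is a first $k$ with $\rho(P^*,Z_k)=\rho^*$. It is measurable in $\om$, and we let $Z$ be the corresponding $Z_k$. Then (a) holds.

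(iii) Suppose that (b) fails at some $\om$. Then there is $R\in\Pc'$ such that the mutually equivalent measures $R_k:=(1-k^{-2})P^*+k^{-2}R\in\Pc'$, $k\ge2$, satisfy $\rho(R_k,Z)>\rho^*$. The selectors $V_k:=Z\I_{\{|Z|\le k\}}$ satisfy $\E^{R_k}[V_k]\to z$. Hence there are $\gamma_k\to0$ such that $W_k:=V_k^{R_k,\gamma_k}$ is defined for large $k$. By \eqref{eq:corr}, $\E^{R_k}[W_k]=z$ and $W_k\to Z$. By \eqref{eq:lsc}, $\rho(R_k,W_k)=\rho(R_2,W_k)>\rho^*$ for large $k$, which contradicts the definition of $\rho^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compl}]
(i) Define random cones with analytic graphs by
\[
D_T:=K_T^*,\qquad C_t:=\Ec_t[D_{t+1}],\qquad D_t:=K_t^*\cap C_t\quad(t<T).
\]
We construct $\Fc_t$-measurable lists $X_t$ of length $(d+1)^t-1$ and $\Fc_t$-measurable selectors $S_t$ of $\ri(D_t\cap X_t^\perp)$, such that $E_t:=\{X_t\succeq0\mbox{ on }D_t\}$ has a polar complement. Let $X_0$ be the empty list and $S_0$ any point of $\ri D_0$.

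Given $(X_t,S_t)$ with $t<T$, apply Lemma \ref{lem:split} to $K_t^*$, $C_t$ and $X_t$. This gives $\Fc_t$-measurable lists with $A_t+X_{t+1}=X_t^\sharp$. On $E_t$, we have $A_t\succeq0$ on $K_t^*$, $X_{t+1}\succeq0$ on $C_t$, and
\[
S_t\in\ri(K_t^*\cap A_t^\perp)\cap\ri(C_t\cap X_{t+1}^\perp).
\]
By Lemma \ref{lem:transfer} and Fubini's theorem, $E_{t+1}$ has a polar complement. The same lemma shows that $S_t\in\ri\Ec_t[D_{t+1}\cap X_{t+1}^\perp]$ on $E_t$. Lemma \ref{lem:step} with $z=S_t$ then provides a kernel $P_t^*$ and the selector $S_{t+1}:=Z$.

(ii) For $t<T$, let $\bar\eta_t$ be obtained from $-A_t$ by $T-1-t$ applications of $\sharp$, and let $\bar\eta_T:=-X_T$. The sum $\sum_t\bar\eta_t$ telescopes to $0$. By (i), $\bar\eta$ is a null lexicographic strategy and $S_t\in\ri(K_t^*\cap\bar\eta_t^\perp)$ q.s.

(iii) Let $\P=\P_0\otimes\cdots\otimes\P_{T-1}\in\Pc$. The product $\P'$ of the kernels $\P_t':=(\P_t+P_t^*)/2$ belongs to $\Pc$ and dominates $\P$. Let $\om\in E_t$ and suppose that $h\cdot(S_{t+1}(\om,\cdot)-S_t(\om))\ge0$ $\P_t'(\om)$-a.s. This variable vanishes $P_t^*(\om)$-a.s.\ by Lemma \ref{lem:step}(a), hence $\P_t'(\om)$-a.s.\ by (b). So $S$ has no one-period arbitrage under $\P'$, and (F1) shows that $S$ is viable.
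\end{proof}

The additional trades allowed by a null lexicographic strategy can be approximated in the original market.

\begin{Lemma}\label{lem:closure}
We have $\Rc(\bar K)\subset\Rb$.
\end{Lemma}

\begin{proof}
Let $K^{(j)}$ be associated with $\bar\eta$ by \eqref{eq:Kj}. It suffices to show that each element of $\Rc(K^{(j)})$ is a q.s.\ limit of elements of $\Rc(K^{(j-1)})$. Since $\bar\eta_t^j\in-K_t^{(j-1)}$, the sets $-K_t^{(j-1)}-n\bar\eta_t^j$ increase with $n$, and their union is dense in $-K_t^{(j)}$. Given $x\in\Ac(K^{(j)})$, let $x_t^n$ be the projection of $x_t+n\bar\eta_t^j$ on $-K_t^{(j-1)}$. Then $x_t^n-n\bar\eta_t^j\to x_t$ q.s. As $\sum_t\bar\eta_t^j=0$, we get $\sum_tx_t^n\to\sum_tx_t$ q.s.
\end{proof}

\subsection{Equivalence of the no-arbitrage conditions}

A set of claims is \emph{arbitrage-free} if $0$ is its only $\R^d_+$-valued element.

\begin{Definition}
We say that $\NS(\Pc)$ holds if the null strategies form a vector space, that is, if $-\eta\in\Ac$ for every null strategy $\eta$. We say that \emph{robust no-arbitrage} $\NA^r(\Pc)$ holds if there are adapted closed random cones $\tilde K_t$ such that $K_t\subset\tilde K_t$ and $K_t\setminus(-K_t)\subset\operatorname{int}\tilde K_t$ q.s., and $\Rc(\tilde K)$ is arbitrage-free.
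\end{Definition}

For a single prior and cones given by bid-ask matrices, part (a) of the next result is in \cite{JBW}, and part (b) is in \cite{Sch,Rok}.

\begin{Theorem}\label{thm:ftap}
Let the market be proper.

\noindent{\rm(a)} The following are equivalent:
\begin{itemize}
\item[\rm(a1)] $\Rb$ is arbitrage-free;
\item[\rm(a2)] there is a viable $S$ with $S_t\in K_t^*\cap(0,\infty)^d$ q.s.\ for all $t$;
\item[\rm(a3)] for each $\P\in\Pc$, there is $(\Q,Z)\in\Zc$ with $\P\ll\Q$ and $Z_T\in(0,\infty)^d$ $\Q$-a.s.
\end{itemize}
{\rm(b)} The following are equivalent:
\begin{itemize}
\item[\rm(b1)] $\NS(\Pc)$ holds;
\item[\rm(b2)] there is a viable $S$ with $S_t\in\ri K_t^*$ q.s.\ for all $t$;
\item[\rm(b3)] for each $\P\in\Pc$, there is $(\Q,Z)\in\Zc$ with $\P\ll\Q$ and $Z_t\in\ri K_t^*$ $\Q$-a.s.\ for all $t$;
\item[\rm(b4)] $\NA^r(\Pc)$ holds.
\end{itemize}
{\rm(c)} Even if the market is not proper, $\bar K$ satisfies $\NS(\Pc)$, and $\bar K=K$ q.s.\ whenever $K$ satisfies $\NS(\Pc)$.
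\end{Theorem}

\begin{proof}
(c) Let $\eta$ be a null strategy of $\bar K$. By Lemma \ref{lem:weak} and the viability of $S$, we have $\eta_t\cdot S_t=0$ q.s. Since $S_t\in\ri\bar K_t^*$, the vector $\eta_t$ vanishes on $\bar K_t^*$, so that $\pm\eta_t\in\bar K_t$. Next, let $K$ satisfy $\NS(\Pc)$, and let $K^{(j)}$ be associated with $\bar\eta$. If $K^{(j-1)}=K$, then $\bar\eta^j$ is a null strategy of $K$. Hence $\pm\bar\eta_t^j\in K_t$ and $K^{(j)}=K$. By induction, $\bar K=K$.

(a) Assume (a1), and let $S$ be as in Theorem \ref{thm:compl}. On $N:=\{S_t^i=0\}$, the $i$-th coordinate vanishes on $\bar K_t^*$. Thus $\I_N\1_i\in\Rc(\bar K)\subset\Rb$, and $N$ is polar. This gives (a2). Clearly (a2) implies (a3), and (a3) implies (a1) by Lemma \ref{lem:weak}.

(b) By (c), (b1) implies (b2), which implies (b3). The first argument in the proof of (c) shows that (b3) implies (b1). Given (b2), the half-spaces $\tilde K_t:=\{x:x\cdot S_t\ge0\}$ satisfy the inclusions required in (b4), and $\Rc(\tilde K)$ is arbitrage-free by Lemma \ref{lem:weak}. Finally, assume (b4) and let $\eta$ be a null strategy. On $N:=\{\eta_t\notin K_t\}$, we have $-\eta_t\in\operatorname{int}\tilde K_t$. Hence $\eta_t+\varepsilon\I_N\1_d\in-\tilde K_t$ for some $\Fc_t$-measurable $\varepsilon>0$. Then $\varepsilon\I_N\1_d\in\Rc(\tilde K)$, so $N$ is polar and (b1) holds.
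\end{proof}

\section{A general pricing-hedging duality}\label{sec:dual}

We now add $e\ge0$ options that can be traded at time $0$. They have Borel payoffs $\zeta_i:\Om\to\R^d$, and bid and ask prices $-c_i$ and $c_i\ge0$ in units of asset $d$. With $c(\ell):=\sum_ic_i|\ell_i|$ and $\ell\zeta:=\sum_i\ell_i\zeta_i$, set
\[
\Rc_e:=\Big\{\ell\zeta-c(\ell)\1_d+\sum_{t=0}^T\eta_t:\ \ell\in\R^e,\ \eta\in\Ac\Big\},
\]
and let $\Rb_e$ be its closure, defined as for $\Rb$. The super-hedging price of \cite{BDT} and its relaxation are
\[
\pi_e(\xi):=\inf\{y:\xi-y\1_d\in\Rc_e\},\qquad
\bar\pi_e(\xi):=\inf\{y:\xi-y\1_d\in\Rb_e\}.
\]
On the dual side, we define
\begin{align*}
\Zc_e&:=\big\{(\Q,Z)\in\Zc:\ \zeta_i\cdot Z_T\in L^1(\Q),\ |\E^\Q[\zeta_i\cdot Z_T]|\le c_iZ_0^d\mbox{ for }i\le e\big\},\\
\Zc_e^0&:=\big\{(\Q,Z)\in\Zc_e:\ Z^d\equiv1\big\},\\
\Sc_e&:=\big\{(\Q,Z)\in\Zc_e^0:\ Z_t\in\ri K_t^*\ \ \Q\mbox{-a.s.\ for }t\le T\big\}.
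\end{align*}
The semi-static version of $\NS(\Pc)$ requires that, for all $(\ell,\eta)\in\R^e\times\Ac$,
\begin{equation}\label{eq:NSe}
\ell\zeta-c(\ell)\1_d+\sum_{t=0}^T\eta_t=0\ \mbox{ q.s.}\quad\Longrightarrow\quad c(\ell)=0\ \mbox{ and }-\eta\in\Ac.
\end{equation}
For $e=0$ and a proper market, this is $\NA^r(\Pc)$, by Theorem \ref{thm:ftap}.

\begin{Theorem}\label{thm:main}
Let the market be proper, and let $\xi:\Om\to\R^d$ have upper semianalytic (for instance Borel) components.
\begin{itemize}
\item[\rm(a)] Without any further assumption,
\[
\xi\in\Rb_e\quad\Longleftrightarrow\quad\E^\Q[\xi\cdot Z_T]\le0\ \mbox{ for all }(\Q,Z)\in\Zc_e.
\]
\item[\rm(b)] If $\Rb_e$ is arbitrage-free, then $\Zc_e^0\ne\emptyset$ and
\[
\bar\pi_e(\xi)=\sup_{(\Q,Z)\in\Zc_e^0}\E^\Q[\xi\cdot Z_T]>-\infty.
\]
\item[\rm(c)] If \eqref{eq:NSe} holds, then {\rm(a)} holds with $\Rc_e$ in place of $\Rb_e$. Moreover, $\Sc_e\ne\emptyset$ and
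\[
\pi_e(\xi)=\sup_{(\Q,Z)\in\Sc_e}\E^\Q[\xi\cdot Z_T]>-\infty.
\]
\end{itemize}
In {\rm(b)} and {\rm(c)}, the infimum defining the price is attained when it is finite.
\end{Theorem}

By (a), the dual inequalities characterize the attainable Borel claims if and only if $\Rc_e$ contains the Borel elements of $\Rb_e$. Initial endowments $x\in\R^d$ are covered by considering $\xi-x$.

\begin{Remark}\label{rem:compare}
The hypotheses of \cite{BDT} and \cite{BB} force every null strategy $\eta$ to vanish, and are therefore stronger than $\NS(\Pc)$. To see this, set $H_t:=\sum_{s\le t}\eta_s$.

No-arbitrage of the second kind says that an $\Fc_t$-measurable position which lies in $K_{t+1}$ q.s.\ also lies in $K_t$. Going backward from $H_T=0$, it gives $H_t\in K_t$ for all $t$. Efficient friction, $K_t\cap-K_t=\{0\}$, then gives $\eta_0=0$, $\eta_1=0$, and so on. The condition on the options in \cite[Theorem 3.1]{BDT} forces $\ell=0$ in \eqref{eq:NSe}, so that theorem is contained in (c).

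Strict no-arbitrage, as defined in \cite{BB}, says that $0$ is the only position attainable at time $t$ that lies in $K_t$. If $H_t=0$, it applies to $H_{t-1}=-\eta_t$, and so $\eta=0$ by backward induction.
\end{Remark}

We first treat the case $e=0$, for markets that need not be proper. The general case is then obtained by regarding the options as additional assets.

\subsection{The case $e=0$}

\begin{Theorem}\label{thm:bipolar}
Let $K$ be any market. Let $\xi$ be a measurable random vector such that
\[
\Gamma(\om):=\{(y,v)\in K_T^*(\om)\times\R:\ v\le y\cdot\xi(\om)\}
\]
has an analytic graph, as is the case when $\xi$ is Borel. The following are equivalent:
\begin{itemize}
\item[\rm(i)] $\E^\Q[\xi\cdot Z_T]\le0$ for all $(\Q,Z)\in\Zc$ with $\E^\Q[|\xi||Z_T|]<\infty$;
\item[\rm(ii)] $\xi$ is hedged by a lexicographic strategy of depth at most $(d+2)^T-1$;
\item[\rm(iii)] $\xi\in\Rc(\bar K)$;
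\item[\rm(iv)] $\xi\in\Rb$.
\end{itemize}
Under $\NS(\Pc)$, they are equivalent to $\xi\in\Rc$.
\end{Theorem}

\begin{proof}
(i)$\Rightarrow$(ii). Apply Theorem \ref{thm:compl} in $\R^{d+1}$ to the market whose dual cones are
\[
K_0^*\times\R_+,\qquad K_t^*\times\R\ \ (0<t<T),\qquad\Gamma\ \ (t=T).
\]
Denote the viable process by $(Z,V)$. Denote the null lexicographic strategy by $-(A_t,\lambda_t)$, where $A_t$ is a list in $\R^d$ of length $m:=(d+2)^T-1$ and $\lambda_t\in\R^m$. Thus $A_ty+v\lambda_t$ is lexicographically non-negative for all $(y,v)$ in the dual cone at time $t$, q.s.

Taking $y=0$ shows that the constant vector $\lambda:=\lambda_0$ is lexicographically non-negative, and that $\lambda_t=0$ for $0<t<T$. Hence $\lambda_T=-\lambda$. Let $\lambda\xi$ be the list $(\lambda^j\xi)_{j\le m}$, and set $A_t':=A_t$ for $t<T$ and $A_T':=A_T-\lambda\xi$. Taking $v=0$ for $t<T$, and $v=y\cdot\xi$ for $t=T$, we obtain
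\[
A_t'\succeq0\mbox{ on }K_t^*\ \ (t\le T),\qquad\sum_{t=0}^TA_t'=-\lambda\xi\qquad\mbox{q.s.}
\]

Suppose that $\lambda=0$. Then $(Z_0,V_0)\in\ri\big((K_0^*\cap A_0^\perp)\times\R_+\big)$, so that $V_0>0$. By viability, there is a martingale measure $\Q\lll\Pc$ for $(Z,V)$ that integrates $|\xi||Z_T|$. Then $(\Q,Z)\in\Zc$ and $\E^\Q[\xi\cdot Z_T]\ge\E^\Q[V_T]=V_0>0$, contradicting (i).

So $\lambda$ has a first non-zero entry $\lambda^j$, which is positive. The first $j$ entries of the lists $-A_t'/\lambda^j$ form a lexicographic strategy that hedges $\xi$.

(ii)$\Rightarrow$(iii). Let $\eta$ have depth $m$ and hedge $\xi$, and let $K^{(j)}$ be as in \eqref{eq:Kj}. If $j<m$ and $K^{(j-1)}\subset\bar K$, then $\eta^j$ is a null strategy of $\bar K$. By Theorem \ref{thm:ftap}(c), $\pm\eta_t^j\in\bar K_t$, and so $K^{(j)}\subset\bar K$. By induction, $\eta^m\in\Ac(\bar K)$.

The implications (iii)$\Rightarrow$(iv)$\Rightarrow$(i) are Lemmas \ref{lem:closure} and \ref{lem:weak}. The last assertion follows from Theorem \ref{thm:ftap}(c).
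\end{proof}

More can be said for polyhedral cones, such as those given by bid-ask matrices. Set $\Rc_{s,t}:=\{\sum_{r=s}^t\eta_r:\eta\in\Ac\}$. The quasi-sure form of prospective strict no-arbitrage \cite{KM} is
\begin{equation}\label{eq:ps}
\Rc_{0,t}\cap(-\Rc_{t,T})\subset\Rc_{t,T}\quad\mbox{for all }t\le T.
\end{equation}

\begin{Proposition}\label{prop:poly}
Let every $K_t(\om)$ be polyhedral, and let $\xi$ satisfy the equivalent conditions of Theorem \ref{thm:bipolar}. Then there are $\xi^n\in\Rc$ such that, for quasi-every $\om$, $\xi^n(\om)=\xi(\om)$ for all large $n$. If \eqref{eq:ps} holds, then $\xi\in\Rc$.
\end{Proposition}

\begin{proof}
Let $\eta$ be a lexicographic strategy of depth $m$ that hedges $\xi$. Set $x_t^n:=\sum_jn^{m-j}\eta_t^j$, so that $\sum_tx_t^n=\xi$. For each of the finitely many generators $y$ of $K_t^*(\om)$, we have $x_t^n(\om)\cdot y\le0$ for large $n$. Hence $\xi^n:=\sum_tx_t^n\I_{\{x_t^n\in-K_t\}}$ has the required property.

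Now assume \eqref{eq:ps}. It remains true with $\Rc$ in place of $\Rc_{0,t}$. Indeed, let $a=a'+a''$ with $a'\in\Rc_{0,t}$ and $a'',-a\in\Rc_{t,T}$. Then $-a'=a''-a\in\Rc_{t,T}$, so that $a'$, and hence $a$, belongs to $\Rc_{t,T}$.

We show by induction on $j<m$ that, for every $t$, all $\Fc_t$-measurable selectors of $-K_t^{(j)}$ belong to $\Rc_{t,T}$. This is clear for $j=0$. If it holds for $j-1$, then
\[
a:=\sum_{s<t}\eta_s^j=-\sum_{s\ge t}\eta_s^j\in\Rc\cap(-\Rc_{t,T})\subset\Rc_{t,T},
\]
and therefore $-\eta_t^j=a+\sum_{s>t}\eta_s^j\in\Rc_{t,T}$. Let $x$ be an $\Fc_t$-measurable selector of $-K_t^{(j)}$. By polyhedrality, no closure is needed in \eqref{eq:Kj}. So $x+n\eta_t^j\in-K_t^{(j-1)}$ for some $\Fc_t$-measurable integer $n\ge0$, and $x=(x+n\eta_t^j)+n(-\eta_t^j)\in\Rc_{t,T}$. The case $j=m-1$ gives $\xi=\sum_t\eta_t^m\in\Rc$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}

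(i) Consider the market in $\R^d\times\R^e$ given by $\hat K_t:=K_t\times\{0\}$ for $0<t<T$ and
\[
\hat K_0:=\{(x,\ell):x-c(\ell)\1_d\in K_0\},\qquad
\hat K_T:=\{(x,\ell):x+\ell\zeta\in K_T\}.
\]
The set $\hat K_0$ is convex because $\1_d\in K_0$. The dual cones are $K_t^*\times\R^e$ for $0<t<T$ and
\[
\hat K_0^*=\{(y,v):y\in K_0^*,\ |v_i|\le c_iy^d\ \forall i\},\qquad
\hat K_T^*=\{(y,(\zeta_i\cdot y)_{i\le e}):y\in K_T^*\}.
\]
So Assumption \ref{ass} holds. The consistent price systems of $\hat K$ are the $(\Q,(Z,V))$ with $(\Q,Z)\in\Zc_e$ and $V_t^i=\E^\Q[\zeta_i\cdot Z_T|\Fc_t]$. Its strategies are the processes
\[
\hat\eta_0=(\eta_0-c(\ell)\1_d,\ell),\qquad
\hat\eta_t=(\eta_t,0)\ \ (0<t<T),\qquad
\hat\eta_T=(\eta_T-\ell'\zeta,\ell'),
\]
with $\eta\in\Ac$, $\ell\in\R^e$ and $\ell'$ an $\Fc_T$-measurable vector.

Hence $\Rc(\hat K)$ is the preimage of $\Rc_e$ under $(x,\ell)\mapsto x+\ell\zeta$. This map and $x\mapsto(x,0)$ preserve q.s.\ convergence. Therefore $(\xi,0)$ belongs to $\Rc(\hat K)$, respectively to its closure, if and only if $\xi$ belongs to $\Rc_e$, respectively to $\Rb_e$. Moreover, \eqref{eq:NSe} implies $\NS(\Pc)$ for $\hat K$.

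The function $(\om,y)\mapsto y\cdot\xi(\om)$ is upper semianalytic on $\Om\times\R_+^d$, so Theorem \ref{thm:bipolar} applies to $\hat K$ and $(\xi,0)$. Together with Lemma \ref{lem:weak}, it proves (a) and the first claim of (c). It also shows that the inequality in (a) only needs to be checked when $\xi\cdot Z_T\in L^1(\Q)$.

(ii) Let $(S,W)$ be the viable process that Theorem \ref{thm:compl} provides for $\hat K$. In case (b), the argument for (a1)$\Rightarrow$(a2) in Theorem \ref{thm:ftap} gives $\I_{\{S_t^d=0\}}\1_d\in\Rb_e$, so that $S^d>0$ q.s. In case (c), $(S_t,W_t)\in\ri\hat K_t^*$ by Theorem \ref{thm:ftap}(c). Since $\hat K_t^*$ projects onto $K_t^*$, we get $S_t\in\ri K_t^*$, and again $S^d>0$ q.s.

Any $(\Q,Z)\in\Zc_e$ with $Z^d>0$ can be normalized to the element $\big((Z_T^d/Z_0^d)\,\Q,\ Z/Z^d\big)$ of $\Zc_e^0$, which gives $\xi$ the value $\E^\Q[\xi\cdot Z_T]/Z_0^d$. This element is in $\Sc_e$ if $Z_t\in\ri K_t^*$ for all $t$. Let $\sigma$ be the supremum in (b), respectively (c). Normalizing $S$ under a martingale measure for $(S,W)$ that integrates $\xi\cdot S_T$, we see that the dual set is non-empty and that $\sigma>-\infty$. By (a), the price is at least $\sigma$.

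(iii) Suppose that $\sigma<\infty$, and let $(\Q,Z)\in\Zc_e$ with $\xi\cdot Z_T\in L^1(\Q)$. By viability, there is a martingale measure $\Q'$ for $(S,W)$ such that $\Q\ll\Q'\lll\Pc$ and $\xi\cdot S_T\in L^1(\Q')$. Let $L$ be the density process of $\Q$ with respect to $\Q'$. For $\varepsilon>0$, the pair $(\Q',LZ+\varepsilon S)$ belongs to $\Zc_e$, and its normalization belongs to $\Zc_e^0$, respectively $\Sc_e$. Thus
\[
\E^\Q[\xi\cdot Z_T]+\varepsilon\,\E^{\Q'}[\xi\cdot S_T]\le\sigma\,(Z_0^d+\varepsilon S_0^d).
\]
Letting $\varepsilon\to0$ gives $\E^\Q[(\xi-\sigma\1_d)\cdot Z_T]\le0$. By (i), $\xi-\sigma\1_d$ belongs to $\Rb_e$, respectively $\Rc_e$. This proves the duality and the attainment. \qed

\subsection{Sharpness}

Both examples below have efficient friction and bounded transaction costs. The first shows that the existence of consistent price systems does not suffice to replace $\bar\pi_e$ by $\pi_e$, even for a bounded claim. It uses the mechanism of the non-closed cone in \cite[Example 2.3]{JBW}.

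\begin{Example}
Let $d=T=2$ and $e=0$. An integer $k\ge2$ is revealed at time $1$ and a sign $\epsilon=\pm1$ at time $2$. There is a single prior, which charges every $(k,\epsilon)$. Let $K_t^*$ be generated by $I_t\times\{1\}$, where
\[
I_0=[1/2,1],\qquad I_1=[1,2],\qquad I_2=[1+\epsilon/k,3].
\]
The price path $(1,1,1+\epsilon/k)$ is a martingale when $\epsilon$ is a fair sign independent of $k$. So $\Rb$ is arbitrage-free.

Let $\xi:=\I_{\{\epsilon=1\}}\1_2$. For $(\Q,Z)\in\Zc_0^0$, the inequalities $Z_0^1\le1\le Z_1^1$ force $Z_1^1=1$, and then $\E^\Q[\epsilon|\Fc_1]\le0$. Hence $\bar\pi_0(\xi)=1/2$. Now suppose that $\xi-y\1_2=\eta_0+\eta_1+\eta_2$ with $\eta\in\Ac$. On $\{\epsilon=1\}$, the vector $p:=(1+1/k,1)$ belongs to $K_1^*\cap K_2^*$. Since $(1,1)\in K_0^*$, we get $1-y\le\eta_0\cdot p\le(\eta_0\cdot\1_1)/k$ for every $k$. Hence $\pi_0(\xi)=1$.
\end{Example}

Under a single prior, every element of $\Rb$ is the limit of a sequence in $\Rc$. Under model uncertainty this fails in general, so that polyhedrality cannot be dropped from the first assertion of Proposition \ref{prop:poly}.

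\begin{Example}
Let $T=1$, $d=4$ and $\Om=\N^\N$ with $\N=\{1,2,\dots\}$. Let $\Pc$ consist of all probability measures, so that no non-empty set is polar. For $u\in\R^3$, set $p(u):=(2+u_1,2+u_2,2+u_3,1)$. Let $K_0^*$ be generated by $p([-1,0]^2\times[0,1])$, and $K_1^*(\om)$ by the image under $p$ of the compact set
\[
\Delta(\om):=\{0\}\cup\Big\{\Big(\frac1{k\om_k},-\frac1k,0\Big):k\in\N\Big\}\cup\Big\{\Big(0,\frac1{k^2},\frac1k\Big):k\in\N\Big\}.
\]
Let $\xi:=(0,0,1,-2)$, so that $\xi\cdot p(u)=u_3$. For $(\Q,Z)\in\Zc$, write $Z_1=Z_1^4\,p(u)$ with $u$ in the convex hull of $\Delta$. On $\{Z_1^4>0\}$, the martingale property forces $u_1=0$, then $u_2=0$, and hence $u=0$. So $\xi\in\Rb$ by Theorem \ref{thm:bipolar}.

Suppose that $\xi^n=\eta_0^n+\eta_1^n\to\xi$ pointwise with $\eta^n\in\Ac$, and let $a_n,b_n$ be the first two coordinates of $\eta_0^n$. For $u\in\Delta(\om)$,
\[
\xi^n(\om)\cdot p(u)\le\eta_0^n\cdot\big(p(u)-p(0,0,u_3)\big)=a_nu_1+b_nu_2.
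\]
Therefore, for every $\om$,
\[
\limsup_n\ \sup_{u\in\Delta(\om)}(u_3-a_nu_1-b_nu_2)\le0.
\]
The points $(0,k^{-2},k^{-1})$ show that $b_n\to\infty$. Pass to a subsequence along which $k_n:=\lfloor b_n\rfloor\ge1$ is strictly increasing, and choose $\om$ with $\om_{k_n}\ge2|a_n|$. At $u=(1/(k_n\om_{k_n}),-1/k_n,0)$, the expression in the supremum is at least $1/2$. This is a contradiction.
\end{Example}

\subsection{Portfolio constraints and American claims}

Since Theorem \ref{thm:bipolar} allows arbitrary cones, constraints can also be treated as additional assets. For $t<T$, let $B_t$ be a closed Borel random cone and $b_t$ a Borel random vector, both defined on $\Om_t$. Given $\eta\in\Ac$, write $H_t:=\sum_{s\le t}\eta_s$.

\begin{Proposition}
Assume that the null strategies with $H_t\in B_t$ q.s.\ for all $t<T$ form a vector space, and let $\xi$ be Borel. There is $\eta\in\Ac$ with $H_T=\xi$ and $H_t-b_t\in B_t$ q.s.\ for all $t<T$ if and only if
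\[
\E^\Q\Big[\xi\cdot Z_T+\sum_{t<T}b_t\cdot U_t\Big]\le0
\]
for all $\Q\lll\Pc$ and all adapted $\Q$-integrable $Z$ such that, $\Q$-a.s.,
\[
Z_t\in\ri K_t^*\ \ (t\le T),\qquad U_t:=Z_t-\E^\Q[Z_{t+1}|\Fc_t]\in B_t^*\ \ (t<T),
\]
and such that $\xi\cdot Z_T$ and the $b_t\cdot U_t$ are $\Q$-integrable.
\end{Proposition}

\begin{proof}
Set $B_T:=\{0\}$ and $b_T:=\xi$. Define closed cones in $(\R^d)^{T+1}$ by
\[
\hat K_s:=\big\{(x\,\I_{\{t\ge s\}}+x'\,\I_{\{t=s\}})_{t\le T}:\ x\in K_s,\ x'\in B_s\big\}.
\]
The required strategy exists if and only if $b:=(b_t)_{t\le T}\in\Rc(\hat K)$, and our assumption is $\NS(\Pc)$ for $\hat K$. The dual cones
\[
\hat K_s^*=\Big\{(u^t)_{t\le T}:\ \sum_{t\ge s}u^t\in K_s^*,\ u^s\in B_s^*\Big\}
\]
have analytic graphs.

Given $(\Q,Z)$ as in the statement, set $U_T:=Z_T$. Then $u_s^t:=\E^\Q[U_t|\Fc_s]$ defines a consistent price system of $\hat K$, and necessity follows from Lemma \ref{lem:weak}.

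Conversely, let $(\Q,u)$ be a consistent price system of $\hat K$ that integrates $|b||u_T|$. By Theorem \ref{thm:bipolar}, we have to show that $\E^\Q[b\cdot u_T]\le0$. Adding a small multiple of the viable process of $\hat K$, as in step (iii) of Section \ref{sec:proof}, we may assume that $u_s\in\ri\hat K_s^*$. Then $Z_s:=\sum_{t\ge s}u_s^t$ belongs to $\ri K_s^*$, and $U_s=u_s^s\in B_s^*$. By conditioning, $\E^\Q[b\cdot u_T]=\E^\Q[\xi\cdot Z_T+\sum_{t<T}b_t\cdot U_t]$, with all terms integrable, and this is non-positive by assumption.
\end{proof}

The case $b_t=0$, $t<T$, corresponds to the conic constraints of \cite{BB}, here without efficient friction and without the condition $B_t\subset B_{t+1}$. The case $B_t=K_t$ corresponds to American claims, treated for a single prior in \cite{BT}.

\begin{thebibliography}{99}\small

\bibitem{BB} E.~Bayraktar and M.~Burzoni. On the quasi-sure superhedging duality with frictions. \emph{Finance Stoch.} 24, 2020. arXiv:1809.07516.

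\bibitem{BZ} E.~Bayraktar and Y.~Zhang. Fundamental theorem of asset pricing under transaction costs and model uncertainty. \emph{Math. Oper. Res.} 41, 2016.

\bibitem{BeS} D.~P. Bertsekas and S.~E. Shreve. \emph{Stochastic Optimal Control: The Discrete-Time Case}. Academic Press, 1978.

\bibitem{BC} R.~Blanchard and L.~Carassus. No-arbitrage with multiple-priors in discrete time. \emph{Stochastic Process. Appl.} 130, 2020.

\bibitem{BW} J.~M. Borwein and H.~Wolkowicz. Facial reduction for a cone-convex programming problem. \emph{J. Austral. Math. Soc. Ser. A} 30, 1981.

\bibitem{BDT} B.~Bouchard, S.~Deng and X.~Tan. Super-replication with proportional transaction cost under model uncertainty. \emph{Math. Finance} 29, 2019. arXiv:1707.09158.

\bibitem{BN15} B.~Bouchard and M.~Nutz. Arbitrage and duality in nondominated discrete-time models. \emph{Ann. Appl. Probab.} 25, 2015.

\bibitem{BN16} B.~Bouchard and M.~Nutz. Consistent price systems under model uncertainty. \emph{Finance Stoch.} 20, 2016.

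\bibitem{BT} B.~Bouchard and E.~Temam. On the hedging of American options in discrete time markets with proportional transaction costs. \emph{Electron. J. Probab.} 10, 2005.

\bibitem{Bur} M.~Burzoni. Arbitrage and hedging in model-independent markets with frictions. \emph{SIAM J. Financial Math.} 7, 2016.

\bibitem{BFM} M.~Burzoni, M.~Frittelli and M.~Maggis. Universal arbitrage aggregator in discrete-time markets under uncertainty. \emph{Finance Stoch.} 20, 2016.

\bibitem{BS} M.~Burzoni and M.~\v{S}iki\'c. Robust martingale selection problem and its connections to the no-arbitrage theory. \emph{Math. Finance} 30, 2020.

\bibitem{DMW} R.~C. Dalang, A.~Morton and W.~Willinger. Equivalent martingale measures and no-arbitrage in stochastic securities market models. \emph{Stochastics Stochastics Rep.} 29, 1990.

\bibitem{DS} F.~Delbaen and W.~Schachermayer. \emph{The Mathematics of Arbitrage}. Springer, 2006.

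\bibitem{JBW} S.~Jacka, A.~Berkaoui and J.~Warren. No arbitrage and closure results for trading cones with transaction costs. \emph{Finance Stoch.} 12, 2008. arXiv:math/0602178.

\bibitem{JS} J.~Jacod and A.~N. Shiryaev. Local martingales and the fundamental asset pricing theorems in the discrete-time case. \emph{Finance Stoch.} 2, 1998.

\bibitem{KRS} Y.~Kabanov, M.~R\'asonyi and C.~Stricker. On the closedness of sums of convex cones in $L^0$ and the robust no-arbitrage property. \emph{Finance Stoch.} 7, 2003.

\bibitem{KM} C.~K\"uhn and A.~Molitor. Prospective strict no-arbitrage and the fundamental theorem of asset pricing under transaction costs. \emph{Finance Stoch.} 23, 2019.

\bibitem{Roc} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{RW} R.~T. Rockafellar and R.~J.-B. Wets. \emph{Variational Analysis}. Springer, 1998.

\bibitem{Rok} D.~B. Rokhlin. Constructive no-arbitrage criterion under transaction costs in the case of finite discrete time. \emph{Theory Probab. Appl.} 52, 2008.

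\bibitem{Sch} W.~Schachermayer. The fundamental theorem of asset pricing under proportional transaction costs in finite discrete time. \emph{Math. Finance} 14, 2004.

\bibitem{Tuc} A.~W. Tucker. Dual systems of homogeneous linear relations. In \emph{Linear Inequalities and Related Systems}, Princeton University Press, 1956.

\end{thebibliography}
\end{document}
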